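\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\rate}{\mathsf{r}_{M,N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Minimax Precision and Cholesky Factor Estimation\\ for Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper finds the minimax rate for estimating the precision matrix and its Cholesky factor from $N$ copies of a Gaussian process observed at $M$ scattered locations in $[0,1]^d$. For local precision operators of order $2s>d$, an explicit estimator attains for both targets a squared relative spectral error of order $(\log M+\min\{M,\log^dN\})/N$. We prove a matching lower bound for all $d\ge2$, except when $d=s=2$. For every $d$ and $s$, the sample complexity at a fixed small accuracy is of order $\log M$. The previous bounds were $\log^dM$ for the precision and $\log^{d+2}M$ for its factor. The lower bound rests on a construction of elliptic operators with solutions that travel unseen between the observation locations.
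\end{abstract}

\section{Introduction}
This paper asks how accurately the precision matrix of a Gaussian process, observed at $M$ scattered locations in $[0,1]^d$, can be learned from $N$ independent realizations. We work in the setting of Chen and Sanz-Alonso \cite{CS}, where the precision operator is local and elliptic of order $2s>d$ and is otherwise unknown. For the precision matrix and for its Cholesky factor in the maximin ordering, they obtained relative spectral errors of order
\begin{equation}\label{eq:old}
\Big(\frac{\log^d(MN)}{N}\Big)^{1/2}\qquad\text{and}\qquad \log M\,\Big(\frac{\log^d(MN)}{N}\Big)^{1/2},
\end{equation}
respectively. We show that both can be estimated at the rate
\begin{equation}\label{eq:rate}
\rate:=\Big(\frac{\log M+M\wedge\log^dN}{N}\Big)^{1/2},
\end{equation}
and that this rate is minimax optimal for $d\ge2$, with the possible exception of $d=s=2$. The term $\log M$ is necessary for all $d$ and $s$.

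The upper bound removes two losses in \eqref{eq:old}. We control the bias of local regression in the energy norm, so that the size of the neighborhoods does not depend on the condition number. We also use the exact law of a sample Cholesky factor in place of a deterministic perturbation bound.

The harder task is to show that $\log^dN$ is necessary. One would like to perturb $\log^dN$ entries of a single row of the precision matrix independently. However, a local change in the operator normally affects nearby pairs of locations exponentially more than distant pairs. We overcome this by building operators with solutions that are confined to a tree of tubes and vanish at all observation locations but one.

\subsection{Related work}
Our estimator is a Vecchia approximation \cite{Vecchia} with maximin ordering and grouping \cite{Guinness}. More precisely, it is a supernodal sparse inverse Cholesky factor as in Sch\"afer, Katzfuss and Owhadi \cite{SKO}, computed from the sample covariance. Related estimators appear in \cite{KK,DMRGA}, and \cite{ZK} gives finite-sample rates for a Kronecker-structured version. It was conjectured in \cite[Section 6]{CS} that geometric grouping would remove the prefactor $\log M$ in \eqref{eq:old}, and Theorem \ref{thm:chol} confirms this. Our bias bound adapts the localization arguments of \cite{MP,OS}.

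Rates that add the logarithm of the dimension to the size of a neighborhood are known for bandable covariance matrices \cite{CZZ}, covariances on lattices \cite{CY}, and bandable precision matrices \cite{HN}; see \cite{LR} for bandable Cholesky factors. We borrow from this literature the idea of using diagonal and off-diagonal perturbations for the two terms of the lower bound. There the entries may be perturbed freely, whereas here each perturbation must come from a local operator.

Solutions confined to tubes violate unique continuation. Classical counterexamples to unique continuation are due to Pli\'s \cite{Plis}, Miller \cite{Miller} and Filonov \cite{Filonov}. We need many such solutions for one operator, and they must merge. Our construction is guided by the principle that generic underdetermined linear equations can be solved with compact support \cite[Section 2.3.8]{Gromov}; see also \cite{Delay}. We prove the version that we use.

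\subsection{Outline and main contributions}
\begin{itemize}
\item Section \ref{sec:main} states the upper bounds, Theorems \ref{thm:prec} and \ref{thm:chol}, and the lower bounds, Theorem \ref{thm:lower}.
\item Section \ref{sec:upper} proves the upper bounds.
\item Section \ref{sec:lower} proves the lower bounds, given the existence of hidden solutions.
\item Section \ref{sec:hidden} constructs these solutions for local operators.
\item Section \ref{sec:concl} discusses the cases that remain open.
\end{itemize}

\subsection{Notation}
Throughout, $\D=[0,1]^d$ and $s>d/2$ is an integer. Functions in $H_0^s(\D)$ are extended by zero. We write $D^su$ for the tensor of derivatives of order $s$, and set $|u|_\Gamma=\|D^su\|_{L^2(\Gamma)}$. The open ball of center $x$ and radius $r$ is $B(x,r)$. We use $\|\cdot\|$ for Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $a\wedge b=\min\{a,b\}$ for numbers. The constants $c,C$ and those in $\lesssim,\asymp$ depend only on $d,s$ and the parameters $\delta,\Lambda,\lambda$ below, unless we say otherwise.

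\section{Main results}\label{sec:main}
Subsections \ref{ssec:prec} and \ref{ssec:chol} give upper bounds for the precision matrix and its Cholesky factor. Subsection \ref{ssec:lower} gives the lower bounds.

\subsection{Precision estimation}\label{ssec:prec}
Let $\mathcal L:H_0^s(\D)\to H^{-s}(\D)$ have bilinear form $a(u,v)=[\mathcal Lu,v]$ and Green's function $G$. The data are $N$ independent copies of the process $\mathcal N(0,\mathcal L^{-1})$, evaluated at known locations $x_1,\dots,x_M$:
\[
Z_1,\dots,Z_N\sim\mathcal N(0,\Sigma),\qquad \Sigma=\big(G(x_i,x_j)\big)_{i,j\le M},\qquad\Omega=\Sigma^{-1}.
\]

\begin{assumption}\label{as:points}
For some $\h,\delta\in(0,1)$, every point of $\D$ is within distance $\h$ of a location, and the locations are at distance at least $\delta\h$ from each other and from $\partial\D$. In particular $M\asymp\h^{-d}$.
\end{assumption}

\begin{assumption}\label{as:op}
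The form $a$ belongs to the class $\A(\Lambda,\lambda)$ of symmetric forms such that
\begin{enumerate}
\item[(i)] $\Lambda^{-1}|u|_\D^2\le a(u,u)\le\Lambda|u|_\D^2$ for all $u\in H_0^s(\D)$;
\item[(ii)] $a$ has range $\lambda\h$, that is, $a(u,v)=0$ whenever $\dist(\supp u,\supp v)>\lambda\h$.
\end{enumerate}
\end{assumption}

The case $\lambda=0$ is the class of local operators in \cite{CS}, with $\Lambda$ controlled by $\|\mathcal L\|$ and $\|\mathcal L^{-1}\|$. It is our main concern. The upper bounds hold for $\lambda>0$ with the same proof.

\begin{theorem}\label{thm:prec}
Under Assumptions \ref{as:points} and \ref{as:op}, there are an estimator $\widehat\Omega$ and constants $C_1,C_2$ with the following property. If $t\ge1$ and $N\ge C_1(\log M+t)$, then with probability at least $1-e^{-t}$ the matrix $\widehat\Omega$ is positive definite and
\[
\frac{\|\widehat\Omega-\Omega\|}{\|\Omega\|}\le C_2\Big(\rate+\sqrt{t/N}\Big).
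\]
\end{theorem}

The choice $t\asymp\log M+\log^dN$ gives the confidence level of \cite[Theorem 2.3]{CS}, with $\log M+\log^dN$ in place of $\log^d(MN)$.

\subsection{Cholesky factor estimation}\label{ssec:chol}
Label the locations in maximin order: each $x_i$ maximizes, among the locations not yet chosen, the distance to $\{x_1,\dots,x_{i-1}\}\cup\partial\D$. Call this distance $\ell_i$, so that $\ell_1\ge\dots\ge\ell_M\ge\delta\h$. Write $\Omega=UU^\top$, with $U$ upper triangular with positive diagonal. The estimator depends on a parameter $b\ge1$.

\paragraph{Partition.} Let $h_k=2^{-k}$ and $I_k=\{i:h_k/2<\ell_i\le h_k\}$. For each $k$, tile $\R^d$ by half-open cubes $Q$ of side $bh_k$. With $3Q$ the concentric cube of triple side, set
\[
J_{k,Q}=\{i\in I_k:x_i\in Q\},\qquad W_{k,Q}=\{j:\ell_j>h_k/2,\ x_j\in3Q\}.
\]
We keep the pairs $(k,Q)$ with $J_{k,Q}\neq\emptyset$. There are at most $M$ of them.

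\paragraph{Local estimators.} Let $\widehat\Sigma=N^{-1}\sum_nZ_nZ_n^\top$. For $W=W_{k,Q}$, let $\widehat\Sigma_W$ be its principal submatrix on $W$, and compute the upper-triangular factorization $\widehat\Sigma_W^{-1}=\widehat U_W\widehat U_W^\top$.

\paragraph{Global estimator.} For $i\in J_{k,Q}$, column $i$ of $\widehat U$ is column $i$ of $\widehat U_{W_{k,Q}}$, padded with zeros. We set $\widehat\Omega=\widehat U\widehat U^\top$.

\begin{theorem}\label{thm:chol}
Under Assumptions \ref{as:points} and \ref{as:op}, let $b\ge C$, $t\ge1$ and $N\ge C(\log M+M\wedge b^d+t)$. With probability at least $1-e^{-t}$,
\begin{equation}\label{eq:chol}
\frac{\|\widehat U-U\|}{\|U\|}\lesssim e^{-cb}+\Big(\frac{\log M+M\wedge b^d+t}{N}\Big)^{1/2}.
\end{equation}
In particular, for suitable constants $C_0,C_1$, if $b=C_0\log N$ and $N\ge C_1(\log M+t)$, then the relative error is $\lesssim\rate+\sqrt{t/N}$.
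\end{theorem}

\subsection{Minimax lower bounds}\label{ssec:lower}
The lower bounds hold for every admissible set of locations.

\begin{theorem}\label{thm:lower}
Fix locations satisfying Assumption \ref{as:points}, and let $N\ge3$. There are $c,\Lambda_0>0$ depending only on $d,s,\delta$ such that
\[
\inf_{\widehat\Omega}\ \sup_{a\in\A(\Lambda,\lambda)}\mathbb P\bigg[\frac{\|\widehat\Omega-\Omega\|}{\|\Omega\|}\ge c\,(1\wedge\mathsf r)\bigg]\ge\frac13
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $\mathsf r=\sqrt{\log(eM)/N}$, for all $d,s$, all $\lambda\ge0$ and $\Lambda\ge2$;
\item[(b)] $\mathsf r=\rate$, for $d\ge2$ with $(d,s)\ne(2,2)$, all $\lambda\ge0$ and $\Lambda\ge\Lambda_0$;
\item[(c)] $\mathsf r=\rate$, for all $d,s$, all $\lambda\ge6$ and $\Lambda\ge\Lambda_0$.
\end{enumerate}
The same bounds hold for the estimation of $U$.
\end{theorem}

\begin{remark}\label{rem:1d}
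The condition $d\ge2$ in (b) cannot simply be dropped. If $d=s=1$ and $\lambda=0$, a function that vanishes at a point splits there into two $a$-orthogonal parts. The process is then Markov, local regression has no bias once $b$ exceeds a constant, and the term $e^{-cb}$ is absent from \eqref{eq:chol}. In that case (a) is the minimax rate.
\end{remark}

\section{Precision and Cholesky factor estimation}\label{sec:upper}
This section proves Theorems \ref{thm:prec} and \ref{thm:chol} after three lemmas. For a set $S$ of locations and $z\in\R^S$, put $\psi_z^S=\sum_{j\in S}(\Sigma_S^{-1}z)_jG(\cdot,x_j)$, and write $\psi_i^S$ when $z=e_i$. Then $\psi_z^S|_S=z$ and
\begin{equation}\label{eq:var}
a(\psi_z^S,v)=z^\top\Sigma_S^{-1}v|_S,\qquad z^\top\Sigma_S^{-1}z=a(\psi_z^S,\psi_z^S)=\min_{v|_S=z}a(v,v).
\end{equation}
Taking $\ell$ as the unit of length and multiplying $a$ by $\ell^{2s-d}$ preserves $\Lambda$ and multiplies $\Sigma_S^{-1}$ by $\ell^{2s-d}$. If the points of $S$ are at distance $\gtrsim\ell$ from each other and from $\partial\D$, interpolating $z$ by disjoint bumps in \eqref{eq:var} gives
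\begin{equation}\label{eq:top}
\|\Sigma_S^{-1}\|\lesssim\ell^{d-2s}.
\end{equation}

The first lemma is a standard inequality for functions with scattered zeros; see \cite{NWW}.

\begin{lemma}\label{lem:zeros}
There is $K=K(d,s)$ such that, if $v\in H^s(\R^d)$ and every point of $B=B(x,K)$ is within distance $4$ of a zero of $v$, then $\|v\|_{H^s(B)}\lesssim|v|_B$.
\end{lemma}
\begin{proof}
Choose a polynomial $p$ of degree less than $s$ with $\|v-p\|_{L^\infty(B)}\lesssim\|v-p\|_{H^s(B)}\lesssim|v|_B$. Every point of $B$ is within distance $8$ of a zero in $\overline B$, and $\|\nabla p\|_{L^\infty(B)}\le C(d,s)K^{-1}\|p\|_{L^\infty(B)}$. For large $K$, therefore, $\|p\|_{L^\infty(B)}$ is at most twice the maximum of $|p|$ over these zeros, which is $\lesssim|v|_B$.
\end{proof}

The next lemma bounds the bias of local regression with no reference to the condition number.

\begin{lemma}[Screening]\label{lem:screen}
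Suppose that, after rescaling, $a$ has range $\lambda$, the points of a set $X$ of locations are at distance $\gtrsim1$ from each other and from $\partial\D$, and every point of $\D$ is within distance $1$ of $X\cup\partial\D$. For $i,j\in X$ and $r>0$,
\begin{equation}\label{eq:decay}
(\Sigma_X^{-1})_{ii}\asymp|\psi_i^X|_{B(x_i,K)}^2\asymp1,\qquad|\psi_i^X|_{B(x_i,r)^c}\lesssim e^{-cr},\qquad|(\Sigma_X^{-1})_{ji}|\lesssim e^{-c\|x_i-x_j\|}.
\end{equation}
If $X\cap B(x_i,b)\subset S\subset X$ and $\Sigma_S^{-1}$ is padded with zeros, then
\begin{equation}\label{eq:bias}
|(\Sigma_S^{-1})_{ji}-(\Sigma_X^{-1})_{ji}|\lesssim e^{-cb}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi=\psi_i^S$, $B_r=B(x_i,r)$, $\mathcal E(r)=|\psi|^2_{B_r^c}$ and $K_1=K+\lambda+7$. By \eqref{eq:top}, $\mathcal E(0)\lesssim1$. Every point of $B_{b-4}$ is within distance $4$ of a zero of $\psi$.

For $K_1\le r\le b-K_1$, take a cutoff $\eta$ equal to $0$ on $B_r$ and to $1$ off $B_{r+1}$. Take another cutoff $\zeta$ equal to $1$ on $B_{r+\lambda+2}\setminus B_{r-\lambda-1}$ and supported within distance $1$ of this annulus. Since $\eta\psi$ vanishes on $S$, we have $a(\psi,\eta\psi)=0$. The range condition and Lemma \ref{lem:zeros} give
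\[
\mathcal E(r+K_1)\lesssim a(\eta\psi,\eta\psi)=-a\big(\zeta(1-\eta)\psi,\zeta\eta\psi\big)\lesssim\mathcal E(r-K_1)-\mathcal E(r+K_1).
\]
Thus $\mathcal E(r+K_1)\le(1-c)\mathcal E(r-K_1)$, and $\mathcal E(r)\lesssim e^{-cr}$ for $r\le b$. With $S=X$ this is the second claim in \eqref{eq:decay}. The first follows from \eqref{eq:top}, Lemma \ref{lem:zeros} and $\psi_i^X(x_i)=1$.

For \eqref{eq:bias} we may assume that $b$ is large. Take $r=b/2$. Every $v$ with $v|_X=e_i$ satisfies $a(v,v)=a(\psi,\psi)+a(v-\psi,v-\psi)$. Hence $\psi_i^X$ is the closest such $v$ to $\psi$ in the norm of $a$. Since $(1-\eta)\psi$ is a competitor, $|\psi_i^X-\psi|_\D\lesssim|\eta\psi|_\D\lesssim e^{-cb}$. Testing \eqref{eq:var} with a bump at $x_j$ proves \eqref{eq:bias}. The choice $S=X\setminus\{x_j\}$ gives the last claim in \eqref{eq:decay}.
\end{proof}

In the original units, \eqref{eq:top} and \eqref{eq:decay} show that $\|U\|^2=\|\Omega\|\asymp\h^{d-2s}$.

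\begin{lemma}\label{lem:bartlett}
Let $W$ have $p$ elements, and let $\Sigma_W^{-1}=U_WU_W^\top$ be the upper-triangular factorization. If $t\ge1$ and $N\ge C(p+t)$, then $\|\widehat U_W-U_W\|\lesssim\|U_W\|\sqrt{(p+t)/N}$ with probability at least $1-e^{-t}$.
\end{lemma}
\begin{proof}
Write $U_W^\top\widehat\Sigma_WU_W=\Theta\Theta^\top$, with $\Theta$ lower triangular with positive diagonal. Then $\widehat U_W=U_W\Theta^{-\top}$. By Bartlett's decomposition \cite[Theorem 3.2.14]{Muirhead}, the entries of $\Theta$ are independent, with $N\Theta_{jj}^2\sim\chi^2_{N-j+1}$ and $\sqrt N\Theta_{jl}\sim\mathcal N(0,1)$ for $j>l$. A $p\times p$ matrix with independent centered Gaussian entries of variance at most one has norm $\lesssim\sqrt{p+t}$ with probability at least $1-e^{-t}/2$ \cite[Theorem 4.4.5]{Vershynin}. Together with $\chi^2$ tail bounds on the diagonal, this gives $\|\Theta-I\|\le C\sqrt{(p+t)/N}\le1/2$ with probability at least $1-e^{-t}$. On that event $\|\Theta^{-\top}-I\|\le2\|\Theta-I\|$.
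\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chol}]
Let $U^b$ be defined like $\widehat U$, with $\Sigma$ in place of $\widehat\Sigma$. Fix $i\in J_{k,Q}$, and put $X=\{1,\dots,i\}$ and $S=X\cap W_{k,Q}$. The $i$th columns of $U$ and $U^b$ are
\[
\Sigma_X^{-1}e_i\big/\sqrt{(\Sigma_X^{-1})_{ii}}\qquad\text{and}\qquad\Sigma_S^{-1}e_i\big/\sqrt{(\Sigma_S^{-1})_{ii}}.
\]
By the maximin property, the points of $X$ are at distance at least $\ell_i$ from each other and from $\partial\D$. Also, every point of $\D$ is within $\ell_i+\h\le(1+\delta^{-1})\ell_i$ of $X\cup\partial\D$. So Lemma \ref{lem:screen} applies with unit $(1+\delta^{-1})\ell_i\asymp h_k$, and $S$ contains $X\cap B(x_i,bh_k)$. Using \eqref{eq:bias} for $x_j\in3Q$ and \eqref{eq:decay} otherwise, we obtain for $b\ge C$
\[
|U^b_{ji}-U_{ji}|\lesssim h_k^{d/2-s}e^{-cb}e^{-c\|x_i-x_j\|/h_k},\qquad j\le i.
\]
The locations in $I_1\cup\dots\cup I_k$ are $h_k/2$-separated. Bounding row and column sums shows that the columns of $U^b-U$ indexed by $I_k$ form a matrix of norm $\lesssim h_k^{d/2-s}e^{-cb}$.

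Each $W=W_{k,Q}$ has $\lesssim M\wedge b^d$ elements, and $\|U_W\|\lesssim h_k^{d/2-s}$ by \eqref{eq:top}. Let $\varepsilon$ be the last term in \eqref{eq:chol}. By Lemma \ref{lem:bartlett} and a union bound, with probability at least $1-e^{-t}$ we have $\|\widehat U_W-U_W\|\lesssim h_k^{d/2-s}\varepsilon$ for all $(k,Q)$. For fixed $k$, the column sets $J_{k,Q}$ are disjoint and each row lies in at most $3^d$ sets $W_{k,Q}$. So the columns of $\widehat U-U^b$ indexed by $I_k$ form a matrix of norm $\lesssim h_k^{d/2-s}\varepsilon$. Since $s>d/2$,
\[
\|\widehat U-U\|\lesssim(e^{-cb}+\varepsilon)\sum_{k:\,h_k\ge\delta\h}h_k^{d/2-s}\lesssim(e^{-cb}+\varepsilon)\|U\|.
\]
For the last assertion, note that $N\ge C_1$ with $C_1$ large implies $N\ge2C(C_0\log N)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prec}]
The matrix $\widehat U$ is triangular with positive diagonal, so $\widehat\Omega\succ0$. The bound follows from Theorem \ref{thm:chol} and the implication
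\begin{equation}\label{eq:square}
\|\widehat U-U\|\le\varepsilon\|U\|\quad\Longrightarrow\quad\|\widehat U\widehat U^\top-\Omega\|\le(2\varepsilon+\varepsilon^2)\|\Omega\|.
\end{equation}
\end{proof}

\section{Minimax lower bounds}\label{sec:lower}
This section proves Theorem \ref{thm:lower}. From now on $\h$ is the unit of length, so that $\D=[0,1/\h]^d$ and $\|\Omega\|\asymp1$. We omit the superscript of $\psi$ when all locations are used. Constants depend only on $d,s,\delta$.

We use Fano's inequality in the following form \cite[Chapter 2]{Tsybakov}. Suppose that $J\ge8$ precision matrices are $2\tau$-separated, and that the Kullback--Leibler divergences of the laws of the sample from one fixed law are at most $\frac13\log J$. Then, under one of these matrices, any given estimator errs by at least $\tau$ with probability at least $1/3$.

\begin{lemma}\label{lem:pert}
Let $a\in\A(\Lambda,\lambda)$, and let $\beta$ be a symmetric form with $|\beta(u,v)|\le\varepsilon|u|_\Gamma|v|_\Gamma$, where $\varepsilon\le1/(2\Lambda)$. The precision matrix $\Omega'$ of $a+\beta$ satisfies
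\[
|z^\top(\Omega'-\Omega)z-\beta(\psi_z,\psi_z)|\le2\Lambda\varepsilon^2|\psi_z|_\Gamma^2.
\]
The divergence of the law of the sample under $a+\beta$ from its law under $a$ is at most $N\|\Sigma^{1/2}(\Omega'-\Omega)\Sigma^{1/2}\|_F^2$. Finally, if $\Delta$ is symmetric and $|z^\top\Delta z|\le\tau|\psi_z|^2_\Gamma$ for all $z$, then $\|\Sigma^{1/2}\Delta\Sigma^{1/2}\|_F\le\tau\,\E|\psi_Z|_\Gamma^2$, where $Z\sim\mathcal N(0,\Sigma)$.
\end{lemma}
\begin{proof}
By \eqref{eq:var}, the expression inside the first absolute value is the minimum of $2\beta(\psi_z,v)+(a+\beta)(v,v)$ over all $v$ that vanish at the locations. It lies between $-2\Lambda\varepsilon^2|\psi_z|_\Gamma^2$ and $0$. The eigenvalues $\nu_i$ of $\Sigma^{1/2}(\Omega'-\Omega)\Sigma^{1/2}$ are at least $-1/2$, so the divergence is $\frac N2\sum_i\big(\log(1+\nu_i)-\frac{\nu_i}{1+\nu_i}\big)\le N\sum_i\nu_i^2$. For the last claim, apply the hypothesis to $z=\Sigma^{1/2}v$, with $v$ running through an orthonormal eigenbasis of $\Sigma^{1/2}\Delta\Sigma^{1/2}$, and sum.
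\end{proof}

For $\Gamma=(0,T)^d$ with $T\ge1$, the zero boundary condition and the Poincar\'e and Sobolev inequalities give, since $s-d/2\ge1/2$,
\begin{equation}\label{eq:corner}
\|u\|_{C^{0,1/2}(\overline\Gamma)}\lesssim T^s|u|_\Gamma,\qquad u\in H_0^s(\D).
\end{equation}
The next proposition links $b^d$ locations to a single location $x_*$, at a cost exponential in $b$. We write $[b]=\{1,\dots,b\}$.

\begin{proposition}[Hidden solutions]\label{prop:hidden}
Suppose that $\lambda=0$, $d\ge2$ and $(d,s)\ne(2,2)$, or that $\lambda=6$. There are constants $R,\Lambda_1$ with the following property. Let $b\in\mathbb N$, $L\ge R$ and $T=L+R(b+1)\le1/\h$. Put $o=(L,\dots,L)$ and $\Gamma=(0,T)^d$. Then there are $a\in\A(\Lambda_1,\lambda)$, a location $x_*$, and for each $n\in[b]^d$ a location $x(n)$ within $R/3$ of $o+Rn$, a function $f_n\in H_0^s(\D)$ and a bilinear form $\beta_n$ of range $\lambda$, such that
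\begin{enumerate}
\item[(i)] $f_n(x_*)=1$, and $f_n$ vanishes at all other locations;
\item[(ii)] $|\beta_n(u,v)|\lesssim T^se^{C(b+L)}|u|_\Gamma|v|_\Gamma$;
\item[(iii)] $|\beta_n(u,v)-u(x(n))\,a(f_n,v)|\lesssim T^se^{Cb-cL}|u|_\Gamma|v|_\Gamma$.
\end{enumerate}
\end{proposition}

The case $\lambda=6$ is proved at the end of this section, and the case $\lambda=0$ in Section \ref{sec:hidden}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By \eqref{eq:square} it suffices to treat $\Omega$. Let $\kappa>0$ be a small constant.

\emph{Part (a).} Let $a(u,v)=\int D^su\cdot D^sv$. If $M$ is bounded by a constant, compare $a$ with $(1+\kappa N^{-1/2})a$. The divergence is $\lesssim\kappa^2$, and Pinsker's inequality gives the claim.

For large $M$, \eqref{eq:decay} lets us choose $\asymp M$ well-separated locations such that the balls $B_j=B(x_j,K)$ are disjoint, $|\psi_j|_{B_j}\ge c$, and $|\psi_j|_{B_{j'}}\le c/2$ for $j'\ne j$. Since
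\[
\sum_j\E|\psi_Z|^2_{B_j}\le\E\,Z^\top\Omega Z=M,
\]
half of them satisfy $\E|\psi_Z|_{B_j}^2\lesssim1$. For these $j$, let $\Omega_j$ come from the local form $a(u,v)+\varepsilon\int_{B_j}D^su\cdot D^sv$, with $\varepsilon=\kappa(1\wedge\mathsf r)$. By Lemma \ref{lem:pert}, $(\Omega_j-\Omega_{j'})_{jj}\ge\frac34c^2\varepsilon-C\varepsilon^2\gtrsim\varepsilon$, and the divergences are $\lesssim N\varepsilon^2\le\kappa^2\log(eM)$. Fano's inequality proves (a).

\emph{Parts (b) and (c).} Let $b=\lfloor c_1(\h^{-1}\wedge\log N)\rfloor$ with $c_1$ small. By (a), we may assume that $b$ exceeds a large constant, and it suffices to prove a lower bound of order $\sqrt{b^d/N}$. Apply Proposition \ref{prop:hidden} with $L$ a large constant multiple of $b$. The factors in (ii) and (iii) are then $\lesssim e^{C'b}$ and $\lesssim e^{-b}$. We take $c_1$ so small that $T\le1/\h$ and $N\ge e^{(4C'+2)b}$.

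Let $q$ be the dimension of the space of polynomials of degree less than $s$. Form $p\asymp b^d$ disjoint groups of $q+1$ locations $x(n)$, consecutive in $n_1$. The $k$th group supports a unit vector $y^k\in\R^M$ that annihilates these polynomials. Hence $|\sum_iy^k_iu(x_i)|\lesssim|u|_{B^k}$ for a ball $B^k$ of bounded radius around the group. These balls have bounded overlap, so
\begin{equation}\label{eq:ysy}
y^\top\Sigma y=\sup_u\frac{(\sum_iy_iu(x_i))^2}{a(u,u)}\lesssim\|y\|^2,\qquad y\in\operatorname{span}\{y^1,\dots,y^p\}.
\end{equation}
Put $\varepsilon=\kappa\sqrt{p/N}$. By a volume argument, the ball of radius $\varepsilon$ in this span contains $2^p$ vectors $y$ at mutual distance at least $\varepsilon/2$. For each of them, with $y_n$ its entry at $x(n)$, let $\Omega_y$ come from the form
\[
a(u,v)+\sum_ny_n\big(\beta_n(u,v)+\beta_n(v,u)\big).
\]
The perturbation has norm $\lesssim\varepsilon b^{d/2}e^{C'b}\lesssim\kappa$, so this form lies in $\A(2\Lambda_1,\lambda)$.

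Let $g$ be the column of $\Omega$ at $x_*$. By (i) and \eqref{eq:var}, $a(f_n,\psi_z)=g^\top z$. Lemma \ref{lem:pert} and (iii) now give $\Omega_y=\Omega+yg^\top+gy^\top+\Delta_y$, where
\[
|z^\top\Delta_yz|\lesssim\big(\varepsilon b^{d/2}e^{-b}+\varepsilon^2b^de^{2C'b}\big)|\psi_z|^2_\Gamma\lesssim\varepsilon e^{-b/2}|\psi_z|_\Gamma^2.
\]
We have $\|g\|\gtrsim1$, $\|yg^\top+gy^\top\|\ge\|y\|\|g\|$ and $\|\Delta_y\|\lesssim\varepsilon e^{-b/2}$. So the matrices $\Omega_y$ are $c\varepsilon$-separated.

It remains to bound the divergences. By \eqref{eq:corner}, $\Sigma_{ii}^{1/2}\lesssim(1+\|x_i\|)^s$. Together with \eqref{eq:decay}, this gives
\[
\big(\E|\psi_Z|_\Gamma^2\big)^{1/2}\le\sum_i\Sigma_{ii}^{1/2}|\psi_i|_\Gamma\lesssim b^{s+d}.
\]
Since $g^\top\Sigma g\lesssim1$, Lemma \ref{lem:pert} and \eqref{eq:ysy} bound the divergences by
$CN(\varepsilon+\varepsilon e^{-b/2}b^{2s+2d})^2\lesssim\kappa^2p$.
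Fano's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hidden} for $\lambda=6$]
Let $R=3$. For $n\in\{0,\dots,b\}^d$, choose a location $x(n)$ within distance $1$ of $o+3n$, and set $x_*=x(0)$. Choose $\varphi_n\in C_c^\infty(B(x(n),\delta/2))$ with $|\varphi_n|_\D=1$, such that $\varphi_0(x_*)\asymp1$ and $\varphi_n(x(n))=0$ for $n\ne0$. The functionals $\pi_n(u)=\int D^su\cdot D^s\varphi_n$ are orthonormal. Let $H$ be the adjacency matrix of the grid $\{0,\dots,b\}^d$ divided by $4d$, and define
\[
a(u,v)=\int D^su\cdot D^sv-\sum_{n,n'}H_{nn'}\pi_n(u)\pi_{n'}(v).
\]
Then $a\in\A(2,6)$. The function $f=\sum_{n'}(I-H)^{-1}_{nn'}\varphi_{n'}$ satisfies $a(f,\cdot)=\pi_n$ and vanishes at all locations but $x_*$. The Neumann series gives $f(x_*)\gtrsim(4d)^{-db}$. Take $f_n=f/f(x_*)$ and $\beta_n(u,v)=u(x(n))\pi_n(v)/f(x_*)$. Then (ii) follows from \eqref{eq:corner}, and the left side of (iii) is zero.
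\end{proof}

\section{Hidden solutions of local operators}\label{sec:hidden}
This section proves Proposition \ref{prop:hidden} for $\lambda=0$. The form will be $a(u,v)=\int A(x)D^su\cdot D^sv$. We first prescribe functions $u_l$ and fields $\sigma_l$ with $\dv^s\sigma_l=0$, at most two at any point. We then solve $AD^su_l=\sigma_l$ for $A$. A positive definite solution exists as soon as the matrix $(\sigma_k\cdot D^su_l)_{k,l}$ is symmetric and positive definite. Two lemmas will let us control this matrix.

Let $\mathbb S$ be the space of symmetric $s$-tensors on $\R^d$, of dimension $m=\binom{s+d-1}{s}$. Our assumptions give $s\ge2$ and $m\ge d+2$, with $m\ge d+3$ unless $(d,s)=(2,3)$. Let $\mathbb K$ be the orthogonal complement of the symmetric $(s+1)$-tensors in $\R^d\otimes\mathbb S$. For $\xi\in\R^d$ and $E\in\mathbb S$, write $\xi\times E$ for the projection of $\xi\otimes E$ on $\mathbb K$. For $\xi\neq0$, it vanishes exactly when $E\in\R\xi^{\otimes s}$.

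A \emph{potential} is a $\mathbb K$-valued field $P=(P^1,\dots,P^d)$, with $P^i\in\mathbb S$. Put $\dv P=\sum_i\partial_iP^i\in\mathbb S$ and $P\cdot E=(P^i\cdot E)_i\in\R^d$. Since $D^{s+1}u$ is symmetric,
\begin{equation}\label{eq:pot}
\dv P\cdot D^su=\dv(P\cdot D^su),\qquad\dv^s(\dv P)=0.
\end{equation}
We also use Green's formula: if $\sigma$ is $\mathbb S$-valued and $\dv^s\sigma=0$, then
\begin{equation}\label{eq:green}
\sigma\cdot D^su=\dv\mathcal J(\sigma,u),\qquad\mathcal J(\sigma,u)=\sum_{k=0}^{s-1}(-1)^k\dv^k\sigma\cdot D^{s-1-k}u.
\end{equation}

Call smooth functions $(u_1,\dots,u_r)$ \emph{rigid} on a ball if the only curl-free $\R^d$-valued distributions $\xi_1,\dots,\xi_r$ on that ball with
\begin{equation}\label{eq:rigid}
\sum_l\xi_l\times E_l=0,\qquad E_l=D^su_l,
\end{equation}
are zero. Each member of a rigid pair is rigid.

\begin{lemma}\label{lem:rigid}
For $k\ge s+2$, almost every pair of polynomials of degree at most $k$ is rigid on every ball.
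\end{lemma}
\begin{proof}
At each point, the map from such pairs to their $(s+2)$-jets is linear and onto. Counting dimensions of fibers therefore gives the following principle. If a semialgebraic set of jets has codimension $j$, then for almost every pair the points at which the jet lies in it form a set of dimension at most $d-j$.

Linearly dependent pairs $(E_1,E_2)$ have codimension $m-1>d$. So we may assume that $E_1,E_2$ are independent everywhere. Call $\nu\ne0$ \emph{characteristic} at $x$ if $\nu^{\otimes s}\in\operatorname{span}\{E_1(x),E_2(x)\}$. The pairs of tensors with a characteristic direction form a set of dimension at most $m+d+1<2m$.

\emph{Step 1: $\xi=(\xi_1,\xi_2)$ vanishes off a proper algebraic set.} Suppose that \eqref{eq:rigid}, read at one point, has a nonzero solution. If $\xi_1,\xi_2$ are dependent, there is a characteristic direction. Otherwise $\sum_l\xi_l\otimes E_l$ is a symmetric $(s+1)$-tensor on the plane that they span. This tensor and $(\xi_1,\xi_2)$, up to a common factor, determine $(E_1,E_2)$, which thus depends on $2d+s+1$ parameters. This is less than $2m$ unless $(d,s)=(2,3)$, so in all other cases Step 1 follows.

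For $(d,s)=(2,3)$, regard the $\xi_l$ as one-forms. Then \eqref{eq:rigid} consists of three equations in four unknowns. Where their rank is three, $\xi_l=\mu\alpha_l$ with $\mu$ scalar and $\alpha_l$ rational in $(E_1,E_2)$. Where $\alpha_1,\alpha_2$ are also independent, the equations $\mathrm d\xi_l=0$ read $\mathrm d\mu=\mu\gamma$ for a one-form $\gamma$. Hence $\mu\,\mathrm d\gamma=0$. Here $\mathrm d\gamma$ is rational in the $5$-jet and does not depend on the normalization of $(\alpha_1,\alpha_2)$. So one example with $\mathrm d\gamma\ne0$ suffices. In coordinates $(x,y)$, take
\[
u_1=\frac{x^4}{24}+\frac{y^3}6,\qquad u_2=\frac{(x+y)^3+(x-y)^3}6.
\]
Identifying $\xi\times\nu^{\otimes3}$ with $\det(\xi,\nu)\nu^{\otimes2}$, we find for $x\ne0$ that the rank is three, $\alpha_1=2\,\mathrm dx-2x^{-1}\mathrm dy$, $\alpha_2=\mathrm dy$ and $\gamma=x^{-2}\mathrm dy$, which is not closed.

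\emph{Step 2: no piece of smooth hypersurface has an everywhere characteristic normal.} If $m\ge d+3$, the points with a characteristic direction form a set of dimension at most $2d+1-m\le d-2$. If $(d,s)=(2,3)$, suppose that $\sum_l\mu_lE_l=\nu^{\otimes3}$ along an arc with unit normal $\nu$ and unit tangent $\tau$. Differentiating along the arc gives
\[
\sum_l\mu_l\partial_\tau E_l\in\operatorname{span}\{E_1,E_2,\operatorname{sym}(\nu\otimes\nu\otimes\tau)\}.
\]
Since $m=4$, this is a nontrivial linear condition on the fourth derivatives. Together with the existence of a characteristic direction, it confines the jet to a set of codimension two. So it holds at only finitely many points, a contradiction.

\emph{Step 3: conclusion.} Stratify the algebraic set of Step 1 into finitely many smooth semialgebraic manifolds. By Step 2 we can arrange that the normals of the $(d-1)$-dimensional strata are nowhere characteristic. If $\xi\ne0$, pick $x\in\supp\xi$ in a stratum of the largest possible dimension. Near $x$, the support lies in that stratum. If its codimension is at least two, the $s$th powers of its normals span at least $s+1\ge3$ dimensions, so one normal is not characteristic. In either case $\supp\xi$ lies near $x$ in a smooth hypersurface $\{t=0\}$ whose normal $\nu$ is not characteristic.

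Expand $\xi$ locally as a finite sum of derivatives of the Dirac mass in $t$, and let $(\xi_1^*,\xi_2^*)\ne0$ be the coefficient of highest order. The curl condition gives $\xi_l^*=\mu_l\nu$, with scalar distributions $\mu_l$. Then \eqref{eq:rigid} gives $\sum_l\mu_l\,\nu\times E_l=0$. But $\nu\times E_1$ and $\nu\times E_2$ are independent, so $\mu_1=\mu_2=0$, a contradiction.
\end{proof}

For positive functions $\mu,\rho$ on an open set, write $f\in S(\mu,\rho)$ if $f$ is smooth and
\[
[f]_j:=\max_{k\le j}\ \sup\ \rho^k\|D^kf\|/\mu\le C_j\qquad\text{for all }j.
\]
The seminorm $[f]_j$ always refers to the class in which $f$ is stated to lie. The next lemma changes the matrix $(\sigma_k\cdot D^su_l)$ by any prescribed divergence, up to a small error.

\begin{lemma}\label{lem:flux}
Let $r\in\{1,2\}$, and let $\rho,w_1,\dots,w_r$ be positive functions on an open set $O$, with $\|\nabla\rho\|\lesssim1$, $\rho\lesssim1\wedge\dist(\cdot,\partial O)$ and $\|\nabla w_l\|\lesssim w_l/\rho$. Suppose that $D^su_l,\sigma_l\in S(w_l,\rho)$ and $\dv^s\sigma_l=0$. Let $V_{kl}\in S(w_kw_l\rho,\rho)$ be vector fields, and let $\varepsilon>0$. Then there are functions $g_l\in S(w_l\rho^s,\rho)$ that vanish at all locations, potentials $P_l\in S(w_l\rho,\rho)$, and vector fields $H_{kl}\in S(w_kw_l\rho,\rho)$, such that $[g_l]_{s+1}\le\varepsilon$, $[H_{kl}]_1\le\varepsilon$ and
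\[
(\sigma_k+\dv P_k)\cdot D^s(u_l+g_l)=\sigma_k\cdot D^su_l+\dv(V_{kl}+H_{kl}).
\]
The bounds on $g_l,P_l,H_{kl}$ depend only on $\varepsilon,d,s,\delta$ and the bounds on the data.
\end{lemma}
\begin{proof}
\emph{One ball.} First let $Q$ be the unit ball, let the $u_l$ be smooth on $\overline{3Q}$, and let the $V_{kl}$ be smooth and supported in $\frac34\overline Q$. Fix $\varepsilon',\varepsilon''>0$. By polynomial approximation and Lemma \ref{lem:rigid}, there are $g_l\in C_c^\infty(2Q)$ with $\|g_l\|_{C^{s+1}}<\varepsilon'$ such that $(u_l+g_l)_l$ is rigid on $Q$. Consider the tuples of vector fields
\[
\big(P\cdot D^s(u_l+g_l)+\dv\omega_l\big)_{l\le r},
\]
where $P$ is a potential, the $\omega_l$ are antisymmetric matrix fields, and all are in $C_c^\infty(Q)$. A distribution that annihilates these tuples is curl-free and solves \eqref{eq:rigid} for $(u_l+g_l)_l$, so it is zero. By the Hahn--Banach theorem the tuples are dense in $C_c^\infty(Q)$. We can therefore achieve
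\begin{equation}\label{eq:local}
\|P_k\cdot D^s(u_l+g_l)+\dv\omega_{kl}-V_{kl}\|_{C^1}<\varepsilon''\qquad\text{for all }k,l.
\end{equation}
The same triple $(g,P,\omega)$ works for all data close to $(u,V)$ in $C^{s+1}\times C^1$. By the Arzel\`a--Ascoli theorem, finitely many triples serve all data in a given bounded subset of $C^\infty$. So the triples can be chosen with uniform bounds on all derivatives. We can also make $g_l$ vanish at any one given point $x$. To do so, subtract $g_l(x)$ times a fixed cutoff that equals $1$ on $2Q$ and is supported in $3Q$. This preserves \eqref{eq:local} and multiplies $\varepsilon'$ by a constant.

\emph{All of $O$.} Take a Whitney cover by balls $Q$ whose radius is a small constant times the value of $\rho$ at the center. We arrange that the balls $\frac12Q$ cover $O$, that each $3Q\subset O$ contains at most one location, and that $\rho$ and the $w_l$ vary by bounded factors on $3Q$. The balls $3Q$ split into a bounded number of classes of disjoint balls. Let $\varphi_Q$ be a corresponding partition of unity, supported in $\frac34\overline Q$.

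Treat the classes one after another. For each $Q$ in the current class, rescale $Q$ to the unit ball, divide by the weights at its center, and subtract from the current $u_l$ its Taylor polynomial of degree $s-1$. The data $(u_l,\varphi_QV_{kl})$ then lie in a bounded subset of $C^\infty$ that does not depend on $Q$. Apply the first part and add the resulting $g_{l,Q}$ to $u_l$. For each new class, choose $\varepsilon'$ so small, in terms of the bounds on the potentials already chosen, that \eqref{eq:local} still holds at the end on all earlier balls, with $2\varepsilon''$ in place of $\varepsilon''$.

Undo the scalings, and put $g_l=\sum_Qg_{l,Q}$, $P_k=\sum_QP_{k,Q}$ and
\[
H_{kl}=\sum_Q\big(P_{k,Q}\cdot D^s(u_l+g_l)+\dv\omega_{kl,Q}-\varphi_QV_{kl}\big)+\mathcal J(\sigma_k,g_l).
\]
The identity follows from \eqref{eq:pot}, \eqref{eq:green} and $\dv\dv\omega_{kl,Q}=0$. The bounds follow from the bounded overlap, if $\varepsilon''$ and all the $\varepsilon'$ are small enough.
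\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hidden} for $\lambda=0$]
All bounds below are uniform in $b$, $L$, $n$ and $\h$. We write $x^i$ for the $i$th coordinate of $x$.

\emph{Step 1: a tree of cells.} Let $r_i=2\cdot8^{d-i}$ and $R=10r_0$. For $n\in[b]^d$, put
\[
p_i=o+R(0,\dots,0,n_{i+1},\dots,n_d),\qquad0\le i\le d.
\]
Choose $x(n)$ within distance $1$ of $p_0+\frac12r_0e_2$, and $x_*$ within distance $1$ of $p_d=o$. Let $W_0(n)$ be the ball $B(x(n),r_0)$ without its center. For $i\ge1$, let $W_i(n)$ be the infinite open cylinder of radius $r_i$ around the line $p_i+\R e_i$. This line passes through $p_{i-1}$.

Call these sets \emph{cells}, and call $W_i(n)$ the \emph{parent} of $W_{i-1}(n)$. Since $W_i(n)$ depends only on $n_{i+1},\dots,n_d$, the cells form a tree with root $W_d$. Two distinct cells that are not parent and child are separated in some coordinate. Hence no point lies in three cells. The point $x_*$ lies only in the root.

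Each cell carries a scale $\rho$, a weight $w$ and a vector field $V$. On $W_0(n)$, with $y=(x-x(n))/r_0$, set
\[
\rho=\|y\|(1-\|y\|^2),\qquad w=\|y\|^{-d/2-1/4},\qquad V=-(1-\|y\|^2)w^2y.
\]
On $W_i(n)$, with $y$ the component of $(x-p_i)/r_i$ orthogonal to $e_i$, set
\[
\rho=1-\|y\|^2,\qquad w=e^{(x^i-L)/r_i},\qquad V=\rho w^2(e_i-y/d).
\]
In both cases $\rho$ is comparable to the distance to the boundary of the cell, and $V\in S(w^2\rho,\rho)$. Moreover $\dv V\gtrsim w^2$, because $r_iw^{-2}\dv V$ equals, respectively,
\[
\tfrac12(1-\|y\|^2)+2\|y\|^2\qquad\text{and}\qquad\tfrac{d+1}d(1-\|y\|^2)+\tfrac2d\|y\|^2.
\]

\emph{Step 2: one field in each cell.} Apply Lemma \ref{lem:flux} on each cell with $r=1$, $\sigma=0$, the field $V$ and a small $\varepsilon$. Start from $u=0$, except in the root, where we start from a bump supported in $B(x_*,\delta/2)$ with $u(x_*)=1$. We obtain $u\in S(w\rho^s,\rho)$ and a potential $P\in S(w\rho,\rho)$ such that $E=D^su$ and $\sigma=\dv P$ satisfy $\sigma\cdot E\gtrsim w^2$. The function $u$ vanishes at all locations, except that $u(x_*)=1$ in the root. The later steps do not change these values.

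\emph{Step 3: crossings.} Consider a cell $W_{i-1}(n)$, whose objects we index by $1$, and its parent, whose objects we index by $2$. Let $O$ be their intersection, and let $\bar\rho=\rho_1\wedge\rho_2$. Different intersections are disjoint, so we may treat them separately.

For $k\ne l$, let $\zeta$ be a fixed smooth function of $\rho_l/\rho_k$, equal to $1$ where $\rho_l\le\rho_k$ and to $0$ where $\rho_l\ge2\rho_k$. By \eqref{eq:pot} and \eqref{eq:green},
\[
\sigma_k\cdot E_l=\dv Y_{kl},\qquad Y_{kl}=P_k\cdot D^s\big((1-\zeta)u_l\big)+\mathcal J(\sigma_k,\zeta u_l).
\]
The first term has size $w_kw_l\rho_k$ and is supported where $\rho_k=\bar\rho$. The second has size $w_kw_l\rho_l$ and is supported where $\rho_l\le2\bar\rho$. Each derivative costs at most a factor $C/\bar\rho$, so $Y_{kl}\in S(w_kw_l\bar\rho,\bar\rho)$.

Apply Lemma \ref{lem:flux} on $O$ with $r=2$, scale $\bar\rho$, $V_{kk}=0$ and $V_{kl}=-Y_{kl}$. After adding the corrections to $u_l$ and $P_l$, we have
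\begin{equation}\label{eq:gram}
\sigma_k\cdot E_k\ge cw_k^2,\qquad\sigma_k\cdot E_l=\dv H_{kl}\quad\text{with }[H_{kl}]_1\le\varepsilon\quad(k\ne l).
\end{equation}
For a fixed small $\varepsilon$, this and the bound $\|\sigma_k\|\lesssim w_k$ show that $E_1/w_1$ and $E_2/w_2$ are uniformly linearly independent. Now apply the lemma once more, with $V_{kk}=0$ and $V_{kl}=-H_{kl}$. We obtain \eqref{eq:gram} with $\varepsilon$ as small as we wish. The constant $c$, the constant of linear independence and the bounds on $[E_l]_1$ do not depend on this last $\varepsilon$.

\emph{Step 4: junctions.} We next let the field of the child feed the field of the parent. Let $\chi_i$ be a smooth cutoff in the variable $x^i$, equal to $1$ for $x^i\le p_{i-1}^i-r_i/2$ and to $0$ for $x^i\ge p_{i-1}^i+r_i/2$. The part of the parent in which $\chi_i$ varies is within $2r_i=r_{i-1}/4$ of $p_{i-1}$. So it lies in $O$, and there $\rho_1\asymp1$ and $\bar\rho\asymp\rho_2$. Put $c_i=\theta e^{-Rn_i/r_i}$ for a small constant $\theta$. On $O$ we have $w_1\asymp1$ and $c_iw_2\asymp\theta$. Define
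\[
\widetilde E=D^s(u_1+c_i\chi_iu_2),\qquad\widetilde P=P_1+c_i\chi_iP_2,\qquad\widetilde\sigma=\dv\widetilde P.
\]
By \eqref{eq:pot} and \eqref{eq:gram},
\[
\widetilde\sigma\cdot E_2-\sigma_2\cdot\widetilde E=\dv H,\qquad H=H_{12}-H_{21}+c_iP_2\cdot\big(\chi_iE_2-D^s(\chi_iu_2)\big).
\]
The last term of $H$ is supported where $\chi_i$ varies. Hence $[H]_1\le2\varepsilon+C_\varepsilon\theta$ in $S(w_1w_2\bar\rho,\bar\rho)$. Also $[\widetilde E-E_1]_1+[\widetilde\sigma-\sigma_1]_0\le C_\varepsilon\theta$ in $S(w_1,\bar\rho)$.

We remove the asymmetry $\dv H$ exactly. At each point, the linear map $(P',P'')\mapsto P'\cdot E_2-P''\cdot\widetilde E$ from $\mathbb K^2$ to $\R^d$ has adjoint $\xi\mapsto(\xi\times E_2,-\xi\times\widetilde E)$. The adjoint is injective, since two independent tensors cannot both be multiples of $\xi^{\otimes s}$. Normalizing by the weights and taking the solution of least norm, we get potentials $P'\in S(w_1\bar\rho,\bar\rho)$ and $P''\in S(w_2\bar\rho,\bar\rho)$ with
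\[
P'\cdot E_2-P''\cdot\widetilde E=-H,\qquad[P']_1+[P'']_1\le C[H]_1.
\]
By Step 3, $C$ does not depend on $\varepsilon$ as long as $C_\varepsilon\theta$ is small. Add $P''$ to $P_2$ and $P'-c_i\chi_iP''$ to $P_1$, which adds $P'$ to $\widetilde P$. Choose first $\varepsilon$ and then $\theta$ small. The $m\times2$ matrices
\[
\mathbf E=\big[\widetilde E/w_1,\ E_2/w_2\big],\qquad\mathbf S=\big[\widetilde\sigma/w_1,\ \sigma_2/w_2\big]
\]
are now bounded on $O$, and $\mathbf G=\mathbf S^\top\mathbf E$ is symmetric with $\mathbf G\succeq cI$.

\emph{Step 5: the operator.} At a point that lies in just one cell, let $\mathbf E=E/w$, $\mathbf S=\sigma/w$ and $\mathbf G=\mathbf S^\top\mathbf E$. Set $A=I$ outside the cells. Inside them, set
\[
A=\mathbf S\mathbf G^{-1}\mathbf S^\top+\Pi^\top\Pi,\qquad\Pi=I-\mathbf E\mathbf G^{-1}\mathbf S^\top.
\]
Then $A$ is measurable, symmetric and bounded, and $A\mathbf E=\mathbf S$. It is uniformly positive definite because $\|F\|\lesssim\|\Pi F\|+\|\mathbf S^\top F\|$ for $F\in\mathbb S$. Thus $a(u,v)=\int AD^su\cdot D^sv$ belongs to $\A(\Lambda_1,0)$ for a constant $\Lambda_1$.

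\emph{Step 6: the hidden solutions.} Extend all functions and potentials by zero. Each of them, and each correction to them, vanishes on the boundary of the set where it was built, to the order given by its class. Away from the centers of the balls, the functions are therefore locally in $W^{s,\infty}$ and the potentials are locally Lipschitz.

Fix $n$, and now let $u_i,P_i$ denote the objects of $W_i(n)$. Define
\[
f=u_0+\sum_{i=1}^dc_1\cdots c_i\,\chi_iu_i,\qquad P=P_0+\sum_{i=1}^dc_1\cdots c_i\,\chi_iP_i.
\]
Each $\chi_i$ equals $1$ where $W_i(n)$ meets its parent. So on $W_{i-1}(n)\cap W_i(n)$ the pair $(D^sf,\dv P)$ is a constant multiple of $(\widetilde E,\widetilde\sigma)$. Elsewhere it is zero, or a multiple of the pair $(E,\sigma)$ of a cell that is either the only cell or the parent at that point. Hence
\[
AD^sf=\dv P\qquad\text{almost everywhere.}
\]
Moreover $f(x_*)=c_1\cdots c_d\ge e^{-Cb}$.

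Let $\eta=e^{-4L/r_1}$. Let $\zeta$ be the product of two standard cutoffs. The first vanishes on $B(x(n),\eta)$ and equals $1$ off $B(x(n),2\eta)$. The second vanishes where $\min_ix^i\le1$ and equals $1$ where $\min_ix^i\ge2$. Then $\zeta f$ and $\zeta P$ have compact support in $\Gamma$, and $f_n=\zeta f/f(x_*)$ satisfies (i). By \eqref{eq:pot},
\[
a(\zeta f,v)=\int\big(AD^s(\zeta f)-\dv(\zeta P)\big)\cdot D^sv=\int(F+F')\cdot D^sv,
\]
where $F$ and $F'$ are supported where the first and the second cutoff vary, respectively. Both are bounded pointwise by $Cw$. Therefore $\|F\|_{L^2}\lesssim\eta^{-1/4}=e^{L/r_1}$ and $\|F'\|_{L^2}\lesssim e^{-L/r_1}$. Define the local form
\[
\beta_n(u,v)=\frac1{f(x_*)}\int u\,F\cdot D^sv.
\]
Then (ii) follows from \eqref{eq:corner}. On the support of $F$, \eqref{eq:corner} also gives $|u-u(x(n))|\lesssim T^s\eta^{1/2}|u|_\Gamma$. So the left side of (iii) is
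\[
\lesssim e^{Cb}T^s\big(\eta^{1/2}\|F\|_{L^2}+\|F'\|_{L^2}\big)|u|_\Gamma|v|_\Gamma\lesssim T^se^{Cb-L/r_1}|u|_\Gamma|v|_\Gamma.\qedhere
\]
\end{proof}

\section{Conclusions, discussion, and future directions}\label{sec:concl}
The precision matrix and its maximin Cholesky factor can both be estimated at the rate \eqref{eq:rate}. For local operators with a large enough ellipticity bound $\Lambda$, this is the minimax rate for all $d\ge3$, and for $d=2$ with $s\ge3$. It is the minimax rate for all $d$ and $s$ if the operator may act across six mesh widths.

For local operators with $d=s=2$, or with $d=1$ and $s\ge2$, our bounds match only when $M\wedge\log^dN\lesssim\log(eM)$. This settles the sample complexity at fixed accuracy but leaves the rate open for larger $N$. When $d=s=2$ we have $m=3$, and asking a Hessian to lie in the span of two given ones is a single scalar equation. The proof of Lemma \ref{lem:rigid} does not apply there.

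The operators of Section \ref{sec:hidden} have rough coefficients, and $\Lambda_0$ is obtained by compactness. We do not know whether the term $\log^dN$ is needed when $\Lambda$ is close to one, or for subclasses with quantitative unique continuation.

\end{document}
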